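# An Improved Approximation Algorithm for Max-$k$-Cut with Given Sizes of Parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Max-$k$-Cut with given sizes of parts, the vertices of an edge-weighted graph must be split into parts of prescribed sizes $s_1,\dots,s_k$ so that the weight of the cut edges is as large as possible. The problem contains Max-Bisection, Max-$k$-Section and Max-$k$-Cut. Ageev and Sviridenko gave a $1/2$-approximation for it in 1999, and better constants have since been obtained only in special cases, such as two parts or parts of comparable size. We give a randomized polynomial time $0.707$-approximation, where both $k$ and the sizes are part of the input. The algorithm combines the Lasserre hierarchy with Gaussian threshold rounding and pipage rounding. Its analysis does not use a computer.

## 1 Introduction

An instance of *Max-$k$-Cut with given sizes of parts* (Sized-Max-$k$-Cut for short) consists of a graph $G=(V,E)$ on $n$ vertices, weights $w_{uv}\ge0$ on its edges, and positive integers $s_1,\dots,s_k$ that sum to $n$. A solution is a partition $V_1,\dots,V_k$ of $V$ with $|V_i|=s_i$. Its value, which we wish to maximize, is the weight of the edges whose endpoints lie in different parts. Ageev and Sviridenko [AS99, AS04] obtained a $1/2$-approximation as one of the first applications of pipage rounding.

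The case of two parts is well understood. Feige and Langberg [FL01] improved the ratio to $1/2+\varepsilon_0$ for a small constant $\varepsilon_0$. Raghavendra and Tan [RT12] reached about $0.858$ when both parts have size $\Omega(n)$, and Makarychev, Pittu and Vakilian [MPV25] recently extended this guarantee to all sizes. Austrin and Stanković [AuS19] showed that it is essentially optimal under the Unique Games Conjecture.

Good guarantees are also known for equal parts, which is the Max-$k$-Section problem. Here a random partition already achieves $1-1/k$. Andersson [And99] improved this by $\Omega(k^{-3})$, and Katzelnick, Pillai, Schwartz and Singh [KPSS23] obtained $0.795$ for $k=3$.

Neither line of work covers three or more parts of very different sizes. There the optimum may be a vanishing fraction of the total weight, so a random partition gives no constant ratio, and the additive errors of the Lasserre-based algorithms are too large. To our knowledge, $1/2$ has remained the best ratio for arbitrary sizes, even for $k=3$ (see Section 1.2 regarding local search). We address the question of whether it can be beaten.

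### 1.1 Our Results and Techniques

**Theorem 1.** *There is a randomized polynomial time algorithm for Sized-Max-$k$-Cut whose output has expected value at least $0.707\cdot\mathrm{OPT}$. The sizes are met exactly, and the exponent of the running time does not depend on $k$.*

The same ratio holds when the $s_i$ are upper bounds, and we also beat $1/2$ on hypergraphs (Section 6). The exponent is a very large constant, which we have not tried to reduce.

We do not determine the optimal ratio. Max-3-Cut reduces to our problem by adding isolated vertices, so by a theorem of Heilman [Hei26] a ratio of $0.8361$ is NP-hard under the Unique Games Conjecture.

The proof has three ingredients.

**Few parts suffice.** The number of Lasserre rounds that we need grows with the number of parts. We show that the small parts can be merged, leaving $O(\varepsilon^{-2})$ parts in total, at a multiplicative loss of $O(\varepsilon)$.

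**Decorrelation at every scale.** The conditioning method of [BRS11, RT12] controls the size of a part up to $\varepsilon n$, whereas we need $\varepsilon s_i$. For two parts, [MPV25] reduce to the case $s_i=\Omega(n)$ by a kernel. We instead use a convex potential that is $O(s_i)$ for part $i$, and strongly convex on the vertices that are likely to join that part. This handles all sizes at once.

**Rounding with any number of parts.** Like [KPSS23], we create the parts one after another, applying the Gaussian threshold rule of [RT12] to conditional marginals. They use a vector for each pair of a vertex and a part, and bound the ratio for three parts by computer. We use a single vector per vertex, so that an edge has the same correlation in every step. This permits an induction on the number of parts, whose step needs only a bound on the odds ratio of two Gaussian threshold events.

### 1.2 Additional Related Work

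Without size constraints, Max-Cut has a $0.878$-approximation [GW95]. Frieze and Jerrum [FJ97] extended the method to Max-$k$-Cut, also with one vector per vertex and one Gaussian per part. For Max-Bisection, Austrin, Benabbas and Georgiou [ABG16] obtained $0.8776$.

Gaur, Krishnamurti and Kohli [GKK08] studied local search for parts of unequal capacities. Their paper states a ratio of $1-1/k$, which an erratum [GKK11] replaces by a bound that deteriorates when the sizes differ greatly. Indeed, exchanging pairs of vertices cannot beat $1/2$ for any fixed $k$. Place half of each side of $K_{N,N}$ in $V_1$ and the rest in $V_2$, and delete a perfect matching inside each of $V_1$ and $V_2$. Add $k-2$ singleton parts whose vertices are adjacent to all other vertices. No exchange improves this solution. Its value is $N^2/2+O(kN)$, while the optimum is at least $N^2-N$.

### 1.3 Paper Organization

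Section 2 collects basic tools and reduces the number of parts. Section 3 describes the relaxation and the conditioning. Section 4 gives the rounding and derives Theorem 1 from a bound for a single edge, which is proved in Section 5. Section 6 treats capacities and hypergraphs. Three proofs are deferred to the appendices.

## 2 Preliminaries

We call the indices of the parts *labels*. We write $\Delta_m$ for the set of probability vectors on $[m]$, and $e_i$ for the $i$th standard basis vector.

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. For standard Gaussians $\xi,\xi'$ with correlation $t$, put
$$\Gamma_t(p,q)=\Pr[\Phi(\xi)\le p,\ \Phi(\xi')\le q].$$
If $(\xi_i,\xi_i')_{i\in[m]}$ are independent pairs of this kind, then all bounded $f,f':\mathbb R^m\to\mathbb R$ satisfy
$$|\mathrm{Cov}(f(\xi),f'(\xi'))|\le |t|\sqrt{\mathrm{Var}\,f(\xi)\cdot\mathrm{Var}\,f'(\xi')}.\tag{1}$$
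This is Gebelein's inequality [Geb41], and it follows by expanding $f$ and $f'$ in Hermite polynomials.

For a nonnegative matrix $P=(p_{ui})$, with a row $p_u$ for every vertex and a column for every label, define
$$F(P)=\sum_{uv\in E}w_{uv}\sum_{i\ne j}p_{ui}p_{vj}.$$
We call $P$ a *fractional assignment* if every row sums to at most $1$ and every column $i$ sums to at most $s_i$.

**Lemma 2** (Pipage rounding [AS99]). *Given a fractional assignment $P$, one can find in polynomial time a solution of value at least $F(P)$.*

The next lemma lets us assume that the number of parts is constant.

**Lemma 3.** *Let $0<\varepsilon\le1/4$. In polynomial time, one can merge parts, adding up their sizes, so that the new instance has at most $2\lceil\varepsilon^{-2}\rceil$ parts and optimum at least $(1-4\varepsilon)\mathrm{OPT}$.*

A solution of the merged instance can be split arbitrarily into a solution of the original instance, and no cut edge is lost. Both lemmas are proved in Appendix A.

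## 3 The SDP Relaxation for Sized-Max-$k$-Cut

Fix $0<\varepsilon\le1/10$ and an instance with $m$ parts of sizes $s_1,\dots,s_m$. Set
$$\tau=\min\{\varepsilon,1/m\},\qquad \eta=\frac{\varepsilon^6\tau^6}{m^3},\qquad L=\Big\lceil\frac{2m}{\eta\,\varepsilon\,\tau^5}\Big\rceil .$$

We use the following fragment of the Lasserre hierarchy. For every set $T$ of at most $L+2$ vertices, its variables describe a probability distribution on the labelings $(X_u)_{u\in T}\in[m]^T$. These distributions must agree on common subsets. For every labeling $\alpha$ of at most $L$ vertices we require:

1. $\sum_{u\in V}\Pr[\alpha,\,X_u=i]=s_i\Pr[\alpha]$ for all $i\in[m]$.
2. The matrix indexed by $\{\emptyset\}\cup(V\times[m])$, with entries $\Pr[\alpha]$, $\Pr[\alpha,X_u=i]$ and $\Pr[\alpha,X_u=i,X_v=j]$, is positive semidefinite.

The objective is to maximize $\sum_{uv\in E}w_{uv}\Pr[X_u\ne X_v]$. Every solution of the instance gives a feasible point of the same value, so the optimum $\mathrm{SDP}$ is at least the optimum of the instance. The program has size $(nm)^{O(L)}$. As is customary, we ignore numerical precision in solving it and in sampling Gaussians.

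Let $\alpha$ label at most $L$ vertices, with $\Pr[\alpha]>0$. We define the following quantities, suppressing their dependence on $\alpha$:
$$x_{ui}=\Pr[X_u=i\mid\alpha],\qquad Z_{uv}=\Pr[X_u\ne X_v\mid\alpha],$$
$$\Sigma_{uv}(i,j)=\Pr[X_u=i,X_v=j\mid\alpha]-x_{ui}x_{vj}.$$
Then $x_u\in\Delta_m$ and $\sum_u x_{ui}=s_i$.

By a Schur complement, the block matrix $(\Sigma_{uv})_{u,v}$ is positive semidefinite. Hence so is $(\operatorname{tr}\Sigma_{uv})_{u,v}$, whose diagonal entries are $\sigma_u^2:=1-\|x_u\|^2$. We can therefore compute unit vectors $\mathbf z_u$ such that $t_{uv}:=\langle\mathbf z_u,\mathbf z_v\rangle$ satisfies $\operatorname{tr}\Sigma_{uv}=t_{uv}\sigma_u\sigma_v$. (If $\sigma_u=0$, any unit vector will do.) In this notation,
$$Z_{uv}=1-\langle x_u,x_v\rangle-t_{uv}\sigma_u\sigma_v.\tag{2}$$

### 3.1 Uncorrelated Solutions at Every Scale

Call label $i$ *heavy* for $u$ if $x_{ui}\ge\tau$, and *light* otherwise. Since $\tau\le1/m$, every vertex has a heavy label. Let $U_i$ be the set of vertices for which $i$ is heavy, and note that $|U_i|\le s_i/\tau$.

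**Definition 4.** The labeling $\alpha$ is *uncorrelated* if $\sum_{u,v\in U_i}\|\Sigma_{uv}\|_F^2\le\eta s_i^2$ for every $i\in[m]$. The sum runs over ordered pairs and includes $u=v$.

**Lemma 5.** *In time $(nm)^{O(L)}$ one can sample a labeling $\alpha$ of at most $L$ vertices such that*

1. $\mathbb E_\alpha\big[\sum_{uv\in E}w_{uv}Z_{uv}\big]=\mathrm{SDP}$, *and*
2. *$\alpha$ is uncorrelated with probability at least $1-\varepsilon\tau^2$.*

*Proof.* Start from the empty labeling. Suppose that the current labeling violates Definition 4 for label $i$. As $|U_i|\le s_i/\tau$, some $v\in U_i$ satisfies
$$\sum_{u\in U_i}\|\Sigma_{uv}\|_F^2>\eta\tau s_i.\tag{3}$$
Sample a label for $v$ from $x_v$ and add it to $\alpha$. Stop when $\alpha$ is uncorrelated, or after $L$ steps. By consistency of the local distributions, every $x_u$ and every $Z_{uv}$ evolves as a martingale. This proves the first item.

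For the second item, define for $x\in\Delta_m$
$$\beta_i(x)=x_i-\tfrac\tau2\,(1-\|x\|^2),\qquad \psi_i(x)=\max\{\beta_i(x),0\}^2,\qquad \Psi=\sum_{i=1}^m\frac1{s_i}\sum_{u\in V}\psi_i(x_u).$$
Each $\psi_i$ is convex and satisfies $0\le\psi_i(x)\le x_i$. Hence $0\le\Psi\le m$, and no term of $\Psi$ decreases in expectation during a step.

Consider a step with label $i$ and vertex $v$, and let $x_u'$ denote the new marginals. Then
$$\mathbb E\|x'_u-x_u\|^2=\sum_{j:\,x_{vj}>0}\ \sum_{l=1}^m\frac{\Sigma_{uv}(l,j)^2}{x_{vj}}\ge\|\Sigma_{uv}\|_F^2 .$$
For $u\in U_i$ we have $\beta_i(x_u)\ge\tau/2$. The tangent line inequality for the convex function $\max\{\cdot,0\}^2$ gives
$$\mathbb E\,\psi_i(x_u')-\psi_i(x_u)\ \ge\ 2\beta_i(x_u)\big(\mathbb E\,\beta_i(x_u')-\beta_i(x_u)\big)\ =\ \tau\beta_i(x_u)\,\mathbb E\|x_u'-x_u\|^2\ \ge\ \tfrac{\tau^2}2\|\Sigma_{uv}\|_F^2 .$$
By (3), each step raises $\Psi$ by at least $\eta\tau^3/2$ in expectation. The expected number of steps is therefore at most $2m/(\eta\tau^3)$. By Markov's inequality, all $L$ steps are used with probability at most $2m/(\eta\tau^3L)\le\varepsilon\tau^2$. ∎

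## 4 The Rounding Algorithm

For $x\in\Delta_m$ and $\xi\in\mathbb R^m$, let $\ell(x,\xi)$ be the smallest $i$ such that
$$\Phi(\xi_i)\le\frac{x_i}{x_i+x_{i+1}+\dots+x_m}.$$
This is the sequential threshold rule of [KPSS23], with a fixed order of the labels. It stops no later than the last label in the support of $x$. If $\xi$ is a standard Gaussian vector, a telescoping product shows that $\Pr[\ell(x,\xi)=i]=x_i$.

We apply the rule to the heavy labels only, and leave the light labels to pipage rounding.

> **Algorithm 1: Sized-Max-$k$-Cut Rounding**
>
> *Input:* an optimal solution of the relaxation. *Output:* a partition with sizes $s_1,\dots,s_m$.
>
> 1. Sample $\alpha$ by Lemma 5, and compute $x_u$ and $\mathbf z_u$ for all $u$.
> 2. Write $x_u=x_u^{\mathrm{light}}+h_u\tilde x_u$, where $x_u^{\mathrm{light}}$ is the restriction of $x_u$ to its light labels, $0<h_u\le1$, and $\tilde x_u\in\Delta_m$.
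> 3. Draw independent standard Gaussian vectors $\mathbf g_1,\dots,\mathbf g_m$. Put $\xi_u=(\langle\mathbf g_i,\mathbf z_u\rangle)_{i\in[m]}$.
> 4. Let $P$ be the matrix with rows $p_u=x_u^{\mathrm{light}}+h_u\,e_{\ell(\tilde x_u,\xi_u)}$.
> 5. If $P/(1+\varepsilon)$ is a fractional assignment, round it by Lemma 2. Otherwise return any solution.

In Lemmas 6–8 the labeling $\alpha$ is fixed, and the randomness comes from $\mathbf g_1,\dots,\mathbf g_m$. We begin with the marginals.

**Lemma 6.** *For all vertices $u,v$ and labels $i$, we have $p_u\in\Delta_m$, $\ \mathbb E\,p_u=x_u$ and $p_{ui}\le x_{ui}/\tau$. Moreover,*
$$\sum_{i=1}^m|\mathrm{Cov}(p_{ui},p_{vi})|\le|t_{uv}|\,\sigma_u\sigma_v=|\operatorname{tr}\Sigma_{uv}|.$$

*Proof.* The first two claims follow from Steps 2 and 4, since $\ell(\tilde x_u,\xi_u)$ has distribution $\tilde x_u$. If $i$ is light for $u$, then $p_{ui}=x_{ui}$. Otherwise $p_{ui}\le1\le x_{ui}/\tau$. Finally,
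$$\sum_i\mathrm{Var}(p_{ui})=\mathbb E\|p_u\|^2-\|x_u\|^2\le\sigma_u^2,$$
so the covariance bound follows from (1) and Cauchy–Schwarz. ∎

As the rows of $P$ sum to $1$, an edge $uv$ contributes $w_{uv}(1-\langle p_u,p_v\rangle)$ to $F(P)$. The following bound is the core of the analysis, and we prove it in Section 5.

**Lemma 7.** *For every edge $uv$, $\ \mathbb E[1-\langle p_u,p_v\rangle]\ge(0.7075-4\tau)\,Z_{uv}$.*

Next we show that the columns of $P$ rarely overflow.

**Lemma 8.** *If $\alpha$ is uncorrelated, then $P/(1+\varepsilon)$ is a fractional assignment with probability at least $1-\varepsilon\tau^2$.*

*Proof.* The sum of column $i$ has mean $s_i$, and only its entries in $U_i$ are random. By Lemma 6 and Cauchy–Schwarz, its variance is at most
$$\sum_{u,v\in U_i}|\operatorname{tr}\Sigma_{uv}|\le\sqrt m\,|U_i|\Big(\sum_{u,v\in U_i}\|\Sigma_{uv}\|_F^2\Big)^{1/2}\le\frac{\sqrt{m\eta}}{\tau}\,s_i^2 .$$
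By Chebyshev's inequality and a union bound, the probability that some column $i$ sums to more than $(1+\varepsilon)s_i$ is at most $m\sqrt{m\eta}/(\tau\varepsilon^2)=\varepsilon\tau^2$. ∎

*Proof of Theorem 1.* Take $\varepsilon=10^{-5}$. Apply Lemma 3, run Algorithm 1 on the merged instance, and split the merged parts. Both $m$ and $L$ are bounded by absolute constants, so the running time is polynomial.

Let $\mathrm{OPT}'$ be the optimum of the merged instance. By Lemmas 5 and 7,
$$\mathbb E\,F(P)\ge(0.7075-4\varepsilon)\,\mathrm{OPT}'.$$
Let $\mathcal B$ be the event that $P/(1+\varepsilon)$ is not a fractional assignment. By Lemmas 5 and 8, $\Pr[\mathcal B]\le2\varepsilon\tau^2$.

Lemma 6 shows that $\tau P$ is always a fractional assignment. Hence Lemma 2 gives $F(P)=F(\tau P)/\tau^2\le\mathrm{OPT}'/\tau^2$. It follows that $\mathcal B$ contributes at most $2\varepsilon\,\mathrm{OPT}'$ to $\mathbb E\,F(P)$.

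Outside $\mathcal B$, the output has value at least $F(P)/(1+\varepsilon)^2$. Its expected value is therefore at least
$$\frac{(0.7075-6\varepsilon)(1-4\varepsilon)}{(1+\varepsilon)^2}\,\mathrm{OPT}\ge0.707\cdot\mathrm{OPT}.\qquad∎$$

## 5 Bounding the Ratio on a Single Edge

The difficult edges are those with negative correlation $t_{uv}=-r$. We first analyze one step of the rule $\ell$, in which the two endpoints accept the current label with probabilities $p,q\in[0,1]$. Throughout this section,
$$a=pq,\qquad b=(1-p)(1-q),\qquad c=pq-\Gamma_{-r}(p,q).$$
Both endpoints accept with probability $a-c$, and both reject with probability $b-c$. In particular, these two numbers are nonnegative.

**Lemma 9.** *If $0<r<1$, then $c\ge\frac{2r}{1-r}\,(a-c)(b-c)$.*

Equivalently, the odds ratio of the two threshold events is at most $(1-r)/(1+r)$, whatever the thresholds are. The proof is a short application of the maximum principle and appears in Appendix B.

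For the next two lemmas, fix $\mu$ and $r$ with
$$0<\mu\le1,\qquad \frac{4\mu}{4+\mu^2}\le r\le1.\tag{4}$$
Lemma 9, together with continuity at $r=1$, then gives
$$c\ \ge\ \frac{8\mu}{(2-\mu)^2}\,(a-c)(b-c)\ \ge\ 0.\tag{5}$$

**Lemma 10.** *For every $\lambda\in[0,1]$, $\ (1+\lambda)\,c\ge\mu\,\big(a+b\lambda-\max\{\tfrac14,\,a,\,b\lambda\}\big)$.*

*Proof.* Let $M=\max\{\frac14,a,b\lambda\}$ and $D=a+b\lambda-M$. Since $c\ge0$, we may assume that $D>0$. We have $D\le a$ and $D\le b\lambda$. Expanding $(M-a)(M-b\lambda)\ge0$ gives $ab\lambda\ge DM\ge D/4$.

Put $c_0=\mu D/(1+\lambda)$. Using $(1-\mu)(1-\lambda)\ge0$, we get
$$a-c_0\ \ge\ a\,\frac{1+\lambda-\mu}{1+\lambda}\ \ge\ a\,\frac{(2-\mu)\lambda}{1+\lambda}.$$
Using $\lambda/(1+\lambda)\le1/2$, we get
$$b-c_0\ \ge\ b\Big(1-\frac{\mu\lambda}{1+\lambda}\Big)\ \ge\ b\,\frac{2-\mu}2 .$$
If $c<c_0$, then (5) yields
$$c\ \ge\ \frac{8\mu}{(2-\mu)^2}\,(a-c_0)(b-c_0)\ \ge\ \frac{4\mu\,ab\lambda}{1+\lambda}\ \ge\ c_0,$$
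a contradiction. ∎

We now turn to the whole rule. For $x,y\in\Delta_m$ define
$$S(x,y)=\langle x,y\rangle,\qquad H(x,y)=\max\Big\{\tfrac14,\ \max_ix_iy_i\Big\},\qquad C(x,y)=\Pr[\ell(x,\xi)=\ell(y,\xi')],$$
where the pairs $(\xi_i,\xi'_i)$ are independent and each has correlation $-r$. Independent rounding produces equal labels with probability $S$. The next lemma says that negative correlation removes at least a $\mu$ fraction of the excess of $S$ over $H$, for any number of labels.

**Lemma 11.** *For all $m\ge1$ and $x,y\in\Delta_m$, we have $S-C\ge0$ and $S-C\ge\mu\,(S-H)$.*

*Proof.* We use induction on $m$. If $m=1$, then $S=C=H=1$.

For $m\ge2$, write $x=(p,(1-p)x')$ and $y=(q,(1-q)y')$ with $x',y'\in\Delta_{m-1}$. Here $x'$ is arbitrary if $p=1$, and likewise $y'$ if $q=1$. Let $S',C',H'$ be the quantities associated with $(x',y')$. Conditioning on the first step of the rule,
$$S=a+bS',\qquad C=(a-c)+(b-c)\,C'.$$
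Therefore
$$S-C=c\,(1+C')+b\,(S'-C')\ \ge\ 0.\tag{6}$$

Let $\lambda=\min\{C',H'\}\in[0,1]$. We claim that $S'-C'\ge\mu(S'-\lambda)$. If $\lambda=H'$, this is the induction hypothesis. If $\lambda=C'$, it holds because $S'\ge C'$ and $\mu\le1$.

Since $x_1y_1=a$ and $x_{i+1}y_{i+1}=b\,x'_iy'_i$, we have
$$H\ \ge\ \max\{\tfrac14,\,a,\,bH'\}\ \ge\ \max\{\tfrac14,\,a,\,b\lambda\}.$$
Combining these facts with (6) and Lemma 10,
$$S-C\ \ge\ (1+\lambda)\,c+\mu b\,(S'-\lambda)\ \ge\ \mu\,(a+b\lambda-H)+\mu b\,(S'-\lambda)\ =\ \mu\,(S-H).\qquad∎$$

*Proof of Lemma 7.* Write $Z=Z_{uv}$, $t=t_{uv}$, $S=S(x_u,x_v)$ and $H=H(x_u,x_v)$. We must bound
$$K:=\mathbb E[1-\langle p_u,p_v\rangle]=1-S-\sum_i\mathrm{Cov}(p_{ui},p_{vi}).$$
If $t\ge0$, then Lemma 6 and (2) give $K\ge1-S-t\sigma_u\sigma_v=Z$. Assume from now on that $t=-r<0$.

*Comparing $Z$ with $S$ and $H$.* We have $\sigma_u\sigma_v\le1-\frac12(\|x_u\|^2+\|x_v\|^2)\le1-S$. So (2) implies
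$$1-S\ \le\ Z\ \le\ (1+r)(1-S).\tag{7}$$
We also claim that
$$1-H\ \ge\ \tfrac34Z.\tag{8}$$
This is clear if $H=1/4$. Otherwise $H=x_{ui}x_{vi}>1/4$ for some $i$, and $d=(x_{ui}+x_{vi})/2$ satisfies $d>1/2$ and $H\le d^2$. The edge is cut only if an endpoint avoids label $i$, so $Z\le2(1-d)$. Thus $1-H\ge(1+d)(1-d)\ge\frac34Z$.

*Applying Lemma 11.* Let $\mu$ satisfy (4). Let $S_0$ be the sum of $x_{ui}x_{vi}$ over the labels that are heavy for both endpoints. Then $h_uh_vS(\tilde x_u,\tilde x_v)=S_0$ and $h_uh_vH(\tilde x_u,\tilde x_v)\le H$. The light parts of $p_u$ and $p_v$ are deterministic, so
$$-\sum_i\mathrm{Cov}(p_{ui},p_{vi})=h_uh_v\big(S(\tilde x_u,\tilde x_v)-C(\tilde x_u,\tilde x_v)\big)\ \ge\ \mu\,(S_0-H).$$
If $i$ is light for $u$, then $x_{ui}\le2\tau(1-x_{ui})$. Such labels therefore contribute at most $2\tau\sum_i(1-x_{ui})x_{vi}=2\tau(1-S)$ to $S$. The same holds for $v$, and so $S-S_0\le4\tau(1-S)\le4\tau Z$. With (7) and (8) we obtain
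$$K\ \ge\ (1-\mu)(1-S)+\mu(1-H)-4\tau Z\ \ge\ \Big(\frac{1-\mu}{1+r}+\frac{3\mu}4-4\tau\Big)Z .$$

*Choosing $\mu$.* If $r\ge4/5$, take $\mu=1$, which gives $K\ge(3/4-4\tau)Z$. Otherwise take $\mu\in(0,1)$ with $r=4\mu/(4+\mu^2)$. Then
$$\frac{1-\mu}{1+r}+\frac{3\mu}4=\frac{4-\mu+4\mu^2-\mu^3/4}{(2+\mu)^2}=0.7075+\frac{f(\mu)}{(2+\mu)^2},$$
where $f(\mu)=1.17-3.83\mu+3.2925\mu^2-0.25\mu^3$. We have $f(5/8)>0.0013$ and $|f'(5/8)|<0.008$, while $f''\ge5$ on $[0,1]$. By Taylor's theorem, $f>0.0013-0.008^2/10>0$ on $[0,1]$. ∎

**Observation 12.** The constant in Lemma 7 cannot be raised above $3/4$. Let $m\ge1/\varepsilon$, so that $\tau=1/m$. Consider the local distribution in which a random endpoint receives label $m$ and the other endpoint receives a uniform label from $[m-1]$. Then $Z_{uv}=1$. Only label $m$ is heavy, so $p_u=x_u$ and $p_v=x_v$, and $1-\langle p_u,p_v\rangle\le3/4$.

## 6 Capacities and Hypergraphs

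In Capacitated Max-$k$-Cut [GKK08], the constraints are $|V_i|\le s_i$, where $\sum_is_i\ge n$. We may assume that $s_i\le n$ for all $i$. Adding $\sum_is_i-n$ isolated vertices gives an equivalent instance with exact sizes.

**Corollary 13.** *Capacitated Max-$k$-Cut has a randomized polynomial time $0.707$-approximation.*

In the hypergraph version of Sized-Max-$k$-Cut, an edge is cut unless it lies inside one part. Ageev and Sviridenko [AS00, AS04] obtain a ratio of $1/2$ from the following fact. Let $x$ be a nonnegative matrix with row sums $1$ and column sums $s_i$. Then one can find in polynomial time a solution of value at least
$$\sum_{e}w_e\,\gamma_{|e|}\,\min\Big\{1,\ \min_i\sum_{u\in e}(1-x_{ui})\Big\},\qquad\text{where }\gamma_j=1-(1-1/j)^j-j^{-j}.\tag{9}$$
Here $\gamma_2=1/2$, and $\gamma_j\ge1-1/e>0.632$ for $j\ge3$. The edges of size two are thus the bottleneck.

**Corollary 14.** *Sized-Max-$k$-Cut on hypergraphs has a randomized polynomial time $0.532$-approximation.*

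*Proof.* Suppose that edges of size two account for a fraction $\rho$ of the value of an optimal solution. Maximizing (9) over $x$ is a linear program, and yields a solution of value at least $(\rho/2+0.632(1-\rho))\,\mathrm{OPT}$. Theorem 1, applied to the edges of size two, yields expected value at least $0.707\rho\cdot\mathrm{OPT}$. The first coefficient exceeds $0.532$ when $\rho\le0.753$, and the second does when $\rho\ge0.753$. Return the better solution. ∎

## A Missing Proofs from Section 2

*Proof of Lemma 2.* The function $F$ is nondecreasing in every entry. Since $\sum_is_i=n$, we can raise entries until all rows sum to $1$ and every column $i$ sums to $s_i$. On such matrices,
$$F(P)=\sum_{uv\in E}w_{uv}\Big(1-\sum_ip_{ui}p_{vi}\Big).$$

View the non-integral entries as edges of a bipartite graph between vertices and labels. All row and column sums are integers, so this graph has no node of degree one. If it has an edge, it therefore has a simple cycle. Add $+\delta$ and $-\delta$ alternately along the cycle. This preserves the row and column sums.

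In each column, either no entry changes or two entries change in opposite directions. Hence $F$ is a polynomial of degree at most two in $\delta$, with a nonnegative coefficient of $\delta^2$. By convexity, we can move to one end of the interval of $\delta$ in which all entries stay in $[0,1]$, without decreasing $F$. This makes another entry integral. Repeat until $P$ is integral. ∎

*Proof of Lemma 3.* Let $J=\lceil\varepsilon^{-2}\rceil$. If $k\le2J$ there is nothing to do. Otherwise sort the sizes so that $s_1\ge\dots\ge s_k$, and keep the first $J$ parts. For each $j\in[J]$, merge the parts $J+j,\,2J+j,\dots$ into one group.

Put $s_*=\sum_{i>J}s_i$, and divide the parts after the first $J$ into consecutive blocks of $J$. The first member of a group has size at most $s_J$. Every later member has size at most the average size in the preceding block. So each group has size at most $s_J+s_*/J$.

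We now define a distribution $\nu$ on the $2J$ new labels.

- If $s_*\ge s_J/\varepsilon$, let $\nu$ be supported on the groups, in proportion to their sizes. Its entries are at most $s_J/s_*+1/J\le2\varepsilon$.
- If $s_*<s_J/\varepsilon$, let $\nu$ be uniform on the first $J$ labels. Its entries are at most $1/J\le2\varepsilon$.

Take an optimal solution of the original instance. Give a vertex in part $i\le J$ the row $(1-\varepsilon)e_i$, and give each of the other $s_*$ vertices the row $(1-\varepsilon)\nu$.

The resulting matrix $P$ is a fractional assignment for the merged instance. In the first case this is immediate. In the second case, column $i\le J$ sums to
$$(1-\varepsilon)(s_i+s_*/J)\le(1-\varepsilon)(s_i+\varepsilon s_J)\le s_i.$$
Every edge $uv$ cut by the optimal solution contributes at least $(1-\varepsilon)^2(1-2\varepsilon)w_{uv}\ge(1-4\varepsilon)w_{uv}$ to $F(P)$. Lemma 2 completes the proof. ∎

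## B Missing Proof from Section 5

We compare $\Gamma_{-r}$ with Plackett's distribution function [Pla65], whose odds ratio is constant. The operator below is, up to scaling, the generator of a slowed-down Brownian rounding of the kind studied in [ABG+20], where the maximum principle is also used to bound separation probabilities.

*Proof of Lemma 9.* Write $\Gamma=\Gamma_{-r}$, and recall that $a=pq$ and $b=(1-p)(1-q)$. On the open unit square, consider
$$\mathcal L=p(1-p)\,\partial_{pp}+q(1-q)\,\partial_{qq}-2r\sqrt{ab}\;\partial_{pq}.$$
Since $ab=p(1-p)q(1-q)$ and $r<1$, its coefficient matrix is positive definite.

*The function $\Gamma$ satisfies $\mathcal L\Gamma\ge0$.* Let $A=\Phi^{-1}(p)$, $B=\Phi^{-1}(q)$ and $\omega=\varphi(B)/\varphi(A)$. Conditioning on the first Gaussian gives
$$\partial_p\Gamma=\Phi\Big(\frac{B+rA}{\sqrt{1-r^2}}\Big),$$
and the symmetric formula holds for $\partial_q\Gamma$. Differentiating again,
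$$\partial_{pq}\Gamma>0,\qquad\partial_{pp}\Gamma=r\omega\,\partial_{pq}\Gamma,\qquad\partial_{qq}\Gamma=r\omega^{-1}\partial_{pq}\Gamma .$$
By the AM–GM inequality,
$$\mathcal L\Gamma=r\,\partial_{pq}\Gamma\cdot\big(p(1-p)\,\omega+q(1-q)\,\omega^{-1}-2\sqrt{ab}\big)\ge0 .$$

*A comparison function $\Pi$ with $\mathcal L\Pi\le0$.* Put
$$\theta=\frac{1-r}{1+r},\qquad\kappa=1-\theta=\frac{2r}{1+r},\qquad T=1-\kappa(p+q),\qquad R=T^2+4\theta\kappa pq.$$
Let $\Pi=(\sqrt R-T)/(2\kappa)$. This is the larger root of
$$Q(X)=\kappa X^2+TX-\theta pq,$$
and the other root is at most $0$. Differentiation gives
$$\partial_{pp}\Pi=\frac{2\kappa\theta\,q(1-q)}{R^{3/2}},\qquad\partial_{qq}\Pi=\frac{2\kappa\theta\,p(1-p)}{R^{3/2}},\qquad\partial_{pq}\Pi=\frac{\theta\,(\theta+\kappa(a+b))}{R^{3/2}}.$$
Consequently,
$$\mathcal L\Pi=\frac{2\theta\sqrt{ab}}{R^{3/2}}\Big(2\kappa\sqrt{ab}-r\kappa(a+b)-r\theta\Big).$$
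As $a+b\ge2\sqrt{ab}$ and $\sqrt{ab}\le1/4$, the bracket is at most $\kappa(1-r)/2-r\theta=0$.

*The comparison.* Both $\Gamma$ and $\Pi$ are continuous on the closed square, and both equal $pq$ on its boundary. For $\delta>0$, the function $W=\Gamma-\Pi+\delta p^2$ satisfies $\mathcal LW>0$ in the interior. At an interior maximum its Hessian would be negative semidefinite, which would force $\mathcal LW\le0$. So $W$ attains its maximum on the boundary, where $W\le\delta$. Letting $\delta\to0$ gives $\Gamma\le\Pi$.

Since $\Gamma\ge0$, it lies between the two roots of $Q$, and thus $Q(\Gamma)\le0$. Finally, $\Gamma=a-c$ and $1-p-q+\Gamma=b-c$, so
$$0\ \ge\ Q(\Gamma)=\kappa\,\Gamma\,(1-p-q+\Gamma)-\theta\,(pq-\Gamma)=\kappa\,(a-c)(b-c)-\theta c .$$
The lemma follows because $\kappa/\theta=2r/(1-r)$. ∎
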